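\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CAP}{\operatorname{cap}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}

\title{A short proof of the Gumbel law for\\ cover levels of random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belius [\textit{Ann. Appl. Probab.} \textbf{22} (2012) 522--540] showed that
the level at which random interlacements cover a finite set $A\subset\Z^d$,
$d\ge3$, has Gumbel fluctuations, with an error that is polynomially small in
$|A|$. This note gives a short proof of his theorem, with a better exponent.
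Deleting the trajectories through a single vertex shows that the probability
of covering $A$ differs from its value for independent vertices by at most a
sum of explicit two-point covariances.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60G50; secondary 82C41, 60D05.

\noindent\textit{Key words and phrases.} Cover level, random interlacements,
Gumbel distribution, covariance inequality.

\setcounter{section}{-1}
\section{Introduction}

Random interlacements, due to Sznitman \cite{Sznitman}, describe the local
structure of the trace of a random walk on a large discrete torus or cylinder.
They form an increasing family $(\I^u)_{u\ge0}$ of random subsets of $\Z^d$,
$d\ge3$. This note is about the level $u$ at which $\I^u$ first contains a
given finite set.

Let us recall the construction. Write $W^\star$ for the space of doubly
infinite nearest neighbor paths in $\Z^d$ that visit each vertex finitely
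often, with paths that differ by a time-shift identified. Theorem 1.1 of
\cite{Sznitman} provides a $\sigma$-finite measure $\nu$ on $W^\star$ under
which the trajectories meeting a finite set $K$ have total mass $\CAP(K)$, the
capacity of $K$. Under $\PP$, let $\omega=\sum_i\delta_{(w_i^\star,u_i)}$ be a
Poisson point process on $W^\star\times[0,\infty)$ with intensity
$\nu\otimes du$. We call $u_i$ the label of $w_i^\star$. The random
interlacement at level $u$ and the \emph{cover level} of a finite set $A$ are
\begin{equation}\label{eq:def}
\I^u=\bigcup_{i:\,u_i\le u}\operatorname{range}(w_i^\star)
\qquad\text{and}\qquad
M(A)=\inf\{u\ge0:A\subset\I^u\}.
\end{equation}

Let $g$ be the Green function of simple random walk on $\Z^d$, let
$c_2\in(0,1)$ be the probability that the walk never returns to its starting
point, and set
\begin{equation}\label{eq:constants}
\kappa=\frac{c_2}{2-c_2}\in(0,1),\qquad
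c_1=\frac14\min\Bigl(\frac1{14}\,\frac{d-2}{d-1},\ \frac{c_2}{9-c_2}\Bigr).
\end{equation}
The constants $c_1$ and $c_2$ are those of \cite{Belius}. Note that
$c_1<\kappa/4$. We prove the following.

\begin{theorem}[Gumbel approximation of the cover level]\label{thm:main}
There is a constant $c=c(d)$ such that for every finite $A\subset\Z^d$ with
$|A|\ge3$,
\begin{equation}\label{eq:main}
\sup_{z\in\mathbb R}\Bigl|\PP\Bigl(\frac{M(A)}{g(0)}-\log|A|\le z\Bigr)
-\exp(-e^{-z})\Bigr|\le c\,(\log|A|)^3\,|A|^{-\kappa/4}.
\end{equation}
In particular, for every finite nonempty $A$ the left-hand side is at most
$c|A|^{-c_1}$, and $M(A)/g(0)-\log|A|$ converges in law to the Gumbel
distribution as $|A|\to\infty$.
\end{theorem}

The last sentence is the main result of Belius \cite[Theorem 0.1]{Belius}, who
went on to use it for the cover time of the torus \cite{BeliusTorus}. Related
results are now known for Poisson cylinders \cite{BromanMussini}, the massive
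loop soup \cite{BromanCamia}, branching interlacements \cite{Schapira} and
tilted interlacements \cite{Bouchot}.

The obstacle is that correlations in $\I^u$ decay only like $|x-y|^{2-d}$. The
proof in \cite{Belius} gets around this in two stages. A second moment
argument shows that the part of $A$ still uncovered shortly before the typical
cover level is well separated and has concentrated size. A decoupling
inequality then shows that such a set is covered almost independently by the
remaining trajectories. Pr\'evost, Rodriguez and Sousi \cite{PRS} recover the
Gumbel limit from a much finer description of the uncovered set, for which they
use soft local times to build a finite range approximation and then apply the
Chen--Stein method.

We now describe our proof, which works at a single level and needs neither a
decoupling inequality nor a Poisson approximation theorem. Conditioning a
vertex $x$ to be uncovered amounts to deleting the trajectories that visit
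$x$. The probability that this deletion uncovers another vertex $y$ is given
by the two-point function. A union bound over $y$ and an induction over $x$
then show that $\PP(A\subset\I^u)$ differs from its value for independent
vertices by at most the sum of the pairwise covariances
(Lemma \ref{lem:comparison}). At the relevant levels this sum is small for
every $A$ (Lemma \ref{lem:sum}), and the theorem follows.

The ingredients have clear antecedents. Lemma \ref{lem:comparison} is an
instance of the covariance bounds for associated random variables of Lebowitz
\cite{Lebowitz} and Newman \cite{Newman}; see also Boutsikas and Koutras
\cite{BK}. It could be deduced from those bounds and Teixeira's FKG inequality
for random interlacements \cite{Teixeira}, but the direct argument below needs
neither. The deletion is a monotone coupling of the kind used in
\cite[Chapter 2]{BHJ}, and adding one event at a time is as in the proof of
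Janson's inequality by Boppana and Spencer \cite{BS}. The split into near and
far pairs in Lemma \ref{lem:sum} is a cruder form of the calculation in
\cite[Lemma 2.5]{Belius}. The overall plan is that of Berman \cite{Berman} for
Gaussian maxima (see \cite{LiShi} for a recent use with the free field), with
Lemma \ref{lem:comparison} in place of the normal comparison inequality. What
this note adds is the observation that this plan proves Theorem \ref{thm:main}
in a few lines; we have not found it used for cover levels before.

\section{Notation and basic facts about random interlacements}

Throughout, $c$ stands for a positive constant that depends only on $d$ and
need not be the same at each occurrence. We write $|x|$ for the Euclidean norm
of a vertex and $|A|$ for the cardinality of a set.

Let $P_x$ be the law of simple random walk $(X_k)_{k\ge0}$ started at $x$, so
that $g(x)=\sum_{k\ge0}P_x(X_k=0)$. Put
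\[
h(x)=\frac{g(x)}{g(0)}=P_x(X_k=0\text{ for some }k\ge0).
\]
By symmetry $h=1-c_2$ at every neighbor of the origin, and a walk from
$x\ne0$ can reach the origin only through one of these neighbors. Hence
\begin{equation}\label{eq:hmax}
h(x)\le1-c_2\qquad\text{for }x\ne0.
\end{equation}
We also use the classical bound $h(x)\le c|x|^{2-d}$ for $x\neq 0$
\cite[Theorem 1.5.4]{Lawler}. It places $\{x:h(x)>\delta\}$ inside a ball of
radius $c\delta^{-1/(d-2)}$. Since $d/(d-2)\le3$, this gives
\begin{equation}\label{eq:count}
|\{x\in\Z^d:h(x)>\delta\}|\le c\,\delta^{-3}\qquad\text{for }0<\delta\le1.
\end{equation}

For finite $K$, the number of trajectories of $\omega$ with label at most $u$
that meet $K$ is Poisson with mean $u\CAP(K)$. It is therefore almost surely
finite for all $u$, so that $\PP(M(A)\le u)=\PP(A\subset\I^u)$. It also
follows that $\PP(K\cap\I^u=\varnothing)=e^{-u\CAP(K)}$. One has
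$\CAP(\{x\})=1/g(0)$ and $\CAP(\{x,y\})=2/(g(0)+g(x-y))$; see
\cite[(1.62), (1.64)]{Sznitman}. Thus, for $u=g(0)t$ with $t\ge0$,
\begin{equation}\label{eq:twopoint}
\PP(x\notin\I^u)=e^{-t},\qquad
\PP(x,y\notin\I^u)=\exp\Bigl(-\frac{2t}{1+h(x-y)}\Bigr).
\end{equation}
The only other property of $\omega$ that we need is that, like any Poisson
point process, it has independent restrictions to disjoint sets.

\section{Proof of Theorem \ref{thm:main}}

There are two steps. Lemma \ref{lem:comparison} bounds the error made by
treating the vertices of $A$ as independent, and Lemma \ref{lem:sum} estimates
that bound. Both concern the sum of covariances
\begin{equation}\label{eq:S}
S_u(A)=\sum_{\{x,y\}\subset A}\bigl(\PP(x,y\notin\I^u)-p^2\bigr),
\qquad p=\PP(0\notin\I^u),
\end{equation}
taken over unordered pairs of distinct vertices.

\begin{lem}[Comparison with independent vertices]\label{lem:comparison}
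For every $u\ge0$ and every finite $A\subset\Z^d$,
\begin{equation}\label{eq:comparison}
0\le\PP(A\subset\I^u)-(1-p)^{|A|}\le S_u(A).
\end{equation}
\end{lem}

\begin{proof}
Let $D(A)$ be the middle expression in \eqref{eq:comparison}. We use induction
on $|A|$, starting from $D(\varnothing)=0$. Let $A=B\cup\{x\}$ with
$x\notin B$, and let $\J\subset\I^u$ be the union of the ranges of those
trajectories with label at most $u$ that do \emph{not} visit $x$. The event
$\{x\notin\I^u\}$ depends only on the trajectories that do visit $x$, so it is
independent of $\J$. On this event $\I^u=\J$. Therefore
\begin{equation}\label{eq:delete}
\PP(x\notin\I^u,\,B\subset\I^u)=p\,\PP(B\subset\J)
\quad\text{and}\quad
\PP(x,y\notin\I^u)=p\,\PP(y\notin\J),\quad y\in B.
\end{equation}
By the first identity,
$\PP(A\subset\I^u)=\PP(B\subset\I^u)-p\,\PP(B\subset\J)$, which rearranges to
\[
D(A)=(1-p)D(B)+p\,\PP(B\subset\I^u,\,B\not\subset\J).
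\]
The last term is nonnegative. By a union bound and the second identity in
\eqref{eq:delete}, it is at most
\[
\sum_{y\in B}p\,\PP(y\in\I^u\setminus\J)
=\sum_{y\in B}p\,\bigl(\PP(y\notin\J)-p\bigr)
=\sum_{y\in B}\bigl(\PP(x,y\notin\I^u)-p^2\bigr)=S_u(A)-S_u(B).
\]
So $0\le D(B)\le S_u(B)$ implies $0\le D(A)\le S_u(A)$.
\end{proof}

\begin{lem}[The sum of covariances is small]\label{lem:sum}
Let $|A|=n\ge3$, let $-\log\log n\le z\le\log n$, and let
$u=g(0)(\log n+z)$. Then
\[
S_u(A)\le c\,(\log n)^3\,n^{-\kappa/4}.
\]
\end{lem}

\begin{proof}
Put $t=\log n+z$ and $\delta=n^{-\kappa/4}$. Then $p=e^{-t}$ and
\[
0\le t\le2\log n,\qquad np=e^{-z}\le\log n,\qquad t\delta\le c.
\]
Call a pair $\{x,y\}$ \emph{far} if $h(x-y)\le\delta$, and \emph{near}
otherwise.

For a far pair, \eqref{eq:twopoint} and $1/(1+\delta)\ge1-\delta$ give
\begin{equation}\label{eq:far}
\PP(x,y\notin\I^u)-p^2\le p^2(e^{2t\delta}-1)\le c\,p^2t\delta.
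\end{equation}
For a near pair, \eqref{eq:twopoint} and \eqref{eq:hmax} give
$\PP(x,y\notin\I^u)\le p^{2/(2-c_2)}=p^{1+\kappa}$. There are at most $n^2$
far pairs and, by \eqref{eq:count}, at most $cn\delta^{-3}$ near pairs. Hence
\begin{equation}\label{eq:total}
S_u(A)\le c\,(np)^2\,t\delta+c\,(np)^{1+\kappa}\,n^{-\kappa}\delta^{-3}
\le c\,(\log n)^3\,\delta,
\end{equation}
where we used $n^{-\kappa}\delta^{-3}=\delta$ and $\kappa<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=|A|\ge3$, let $F$ be the distribution function of $M(A)/g(0)-\log n$,
and let $G(z)=\exp(-e^{-z})$. Suppose first that $z$ lies between
$z_-=-\log\log n$ and $z_+=\log n$, and take $u=g(0)(\log n+z)$. Then
$F(z)=\PP(A\subset\I^u)$ and $G(z)=e^{-np}$. Moreover,
\[
|(1-p)^n-e^{-np}|\le n\,|1-p-e^{-p}|\le np^2\le(\log n)^2/n.
\]
Together with Lemmas \ref{lem:comparison} and \ref{lem:sum}, this shows that
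\[
\varepsilon:=\sup_{z_-\le z\le z_+}|F(z)-G(z)|\le c\,(\log n)^3\,n^{-\kappa/4}.
\]
Now $G(z_-)=1/n$ and $G(z_+)\ge1-1/n$. By monotonicity, $F$ and $G$ are both
at most $\varepsilon+1/n$ to the left of $z_-$, and both at least
$1-\varepsilon-1/n$ to the right of $z_+$. So $|F-G|\le\varepsilon+1/n$
everywhere, which proves \eqref{eq:main}. The bound $c|A|^{-c_1}$ follows
because $c_1<\kappa/4$; for $|A|\le2$ it holds after enlarging $c$.
\end{proof}

We close with two extensions, neither of which is needed above, and a question.

\begin{rem}
(1) Summing the far pairs more carefully improves the right-hand side of
\eqref{eq:main} to
\begin{equation}\label{eq:better}
c\,(\log|A|)^5\,|A|^{-\min(\kappa,\,(d-2)/d)}.
\end{equation}
Indeed, take $\delta=1/\log n$ in the proof of Lemma \ref{lem:sum}. As in
\eqref{eq:total}, the near pairs contribute at most $c(\log n)^5n^{-\kappa}$.
For a far pair $t\,h(x-y)\le2$, so \eqref{eq:far} holds with $h(x-y)$ in place
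of $\delta$. For each $x\in A$, splitting at distance $n^{1/d}$ gives
\[
\sum_{y\in A\setminus\{x\}}h(x-y)
\le c\sum_{0<|v|\le n^{1/d}}|v|^{2-d}+c\,n\cdot n^{(2-d)/d}\le c\,n^{2/d}.
\]
The far pairs thus contribute at most
$cp^2t\,n^{1+2/d}\le c(\log n)^3n^{-(d-2)/d}$. The rest of the proof is
unchanged.

(2) Belius asked whether his theorem extends to other transient graphs
\cite[Remark 2.9(4)]{Belius}. Lemma \ref{lem:comparison} uses no geometry, so
our proof gives a sufficient condition. Consider random interlacements on a
transient weighted graph \cite{Teixeira}, with symmetric Green function $g$
normalized so that $\CAP(\{x\})=1/g(x,x)$. Assume that $g(x,x)=g_0$ does not
depend on $x$, and put $h(x,y)=g(x,y)/g_0$. The last exit decomposition gives
$\CAP(\{x,y\})=2/(g_0+g(x,y))$, so \eqref{eq:twopoint} remains valid. Assume
also that there are $a\in(0,1)$ and $C,m>0$ such that, for all $x$,
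\[
h(x,y)\le1-a\quad\text{for }y\ne x,\qquad
|\{y:h(x,y)>\delta\}|\le C\delta^{-m}\quad\text{for }0<\delta\le1.
\]
These replace \eqref{eq:hmax} and \eqref{eq:count}. With $\kappa=a/(2-a)$ and
$\delta=n^{-\kappa/(m+1)}$, the same proof yields \eqref{eq:main} with $g_0$
in place of $g(0)$, the exponent $\kappa/(m+1)$ in place of $\kappa/4$, and a
constant depending on $a$, $C$ and $m$.

(3) We have proved only upper bounds on the error. It is natural to ask
whether the exponent in \eqref{eq:better} is optimal when $A$ is a box.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHJ}
\textsc{Barbour, A. D., Holst, L.} and \textsc{Janson, S.} (1992).
\textit{Poisson Approximation}. Oxford Univ. Press.

\bibitem{Belius}
\textsc{Belius, D.} (2012). Cover levels and random interlacements.
\textit{Ann. Appl. Probab.} \textbf{22} 522--540.

\bibitem{BeliusTorus}
\textsc{Belius, D.} (2013). Gumbel fluctuations for cover times in the
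discrete torus. \textit{Probab. Theory Related Fields} \textbf{157} 635--689.

\bibitem{Berman}
\textsc{Berman, S. M.} (1964). Limit theorems for the maximum term in
stationary sequences. \textit{Ann. Math. Statist.} \textbf{35} 502--516.

\bibitem{BS}
\textsc{Boppana, R.} and \textsc{Spencer, J.} (1989). A useful elementary
correlation inequality. \textit{J. Combin. Theory Ser. A} \textbf{50} 305--307.

\bibitem{Bouchot}
\textsc{Bouchot, N.} (2025). Covering of an inner subset by the confined
random walk. arXiv:2511.08817.

\bibitem{BK}
\textsc{Boutsikas, M. V.} and \textsc{Koutras, M. V.} (2000). A bound for the
distribution of the sum of discrete associated or negatively associated random
variables. \textit{Ann. Appl. Probab.} \textbf{10} 1137--1150.

\bibitem{BromanCamia}
\textsc{Broman, E. I.} and \textsc{Camia, F.} (2024). Cover times of the
massive random walk loop soup. arXiv:2403.17663.

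\bibitem{BromanMussini}
\textsc{Broman, E. I.} and \textsc{Mussini, F.} (2019). Random cover times
using the Poisson cylinder process. \textit{ALEA} \textbf{16} 1165--1199.

\bibitem{Lawler}
\textsc{Lawler, G. F.} (1991). \textit{Intersections of Random Walks}.
Birkh\"auser, Boston.

\bibitem{Lebowitz}
\textsc{Lebowitz, J. L.} (1972). Bounds on the correlations and analyticity
properties of ferromagnetic Ising spin systems. \textit{Comm. Math. Phys.}
\textbf{28} 313--321.

\bibitem{LiShi}
\textsc{Li, X.} and \textsc{Shi, J.} (2026). Phase transitions in the
hard-wall large deviations for the Gaussian free field. arXiv:2611.14448.

\bibitem{Newman}
\textsc{Newman, C. M.} (1980). Normal fluctuations and the FKG inequalities.
\textit{Comm. Math. Phys.} \textbf{74} 119--128.

\bibitem{PRS}
\textsc{Pr\'evost, A., Rodriguez, P.-F.} and \textsc{Sousi, P.} (2023). Phase
transition for the late points of random walk. arXiv:2309.03192.

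\bibitem{Schapira}
\textsc{Schapira, B.} (2025). Non triviality of the percolation threshold and
Gumbel fluctuations for branching interlacements. arXiv:2504.07525.

\bibitem{Sznitman}
\textsc{Sznitman, A.-S.} (2010). Vacant set of random interlacements and
percolation. \textit{Ann. of Math. (2)} \textbf{171} 2039--2087.

\bibitem{Teixeira}
\textsc{Teixeira, A.} (2009). Interlacement percolation on transient weighted
graphs. \textit{Electron. J. Probab.} \textbf{14} 1604--1628.

\end{thebibliography}

\end{document}
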